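\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PF}{PF}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\rg}{Rg}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Strong stability by nested intervals]{A nested interval proof of the spectral characterization of strong stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Callewaert, Neyt, and Vindas recently characterized the strong stability of a $C_0$-semigroup on a Banach space through the local pseudofunction spectrum of its generator. We give a short self-contained proof of their theorem. Its criteria for countable spectra and for null spectra both come from one nested interval argument, applied to the Fej\'er means of an orbit. The null set hypothesis is never used, so the argument also proves the range theorem of Batty, Chill, and Tomilov, along with the Arendt-Batty-Lyubich-V\~u theorem.
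\end{abstract}

\maketitle

\section{Introduction}

Let $\T=(T(t))_{t\geq0}$ be a $C_0$-semigroup with generator $A$ on a complex Banach space $X$. It is called \emph{strongly stable} when $T(t)x\to0$ as $t\to\infty$ for all $x\in X$, that is, when all mild solutions of $u'=Au$ die out. A basic problem is to recognize this property from $A$ and its resolvent $R(\lambda,A)=(\lambda-A)^{-1}$.

Two sufficient conditions are classical. The first is due to Arendt and Batty \cite{AB} and to Lyubich and V\~u \cite{LV}. It involves the residual spectrum $\sigma_R(A)$, the set of $\lambda\in\C$ for which $\rg(\lambda-A)$ fails to be dense. The second is due to Batty, Chill, and Tomilov.

\begin{theorem}[ABLV theorem]\label{t:ABLV}
A bounded $C_0$-semigroup is strongly stable whenever $\sigma(A)\cap i\R$ is countable and does not meet $\sigma_R(A)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 6.3]{BCT}}]\label{t:range}
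A bounded $C_0$-semigroup is strongly stable whenever $\bigcap_{\xi\in\R}\rg(i\xi-A)$ is dense in $X$.
\end{theorem}

Neither condition is necessary. Callewaert, Neyt, and Vindas \cite{CNV} obtained a characterization by replacing $\sigma(A)\cap i\R$ with a closed subset of it, the \emph{local pseudofunction spectrum} $\sigma_{\PF}(A)$ (see Definition \ref{d:spectrum}). Their main result \cite[Theorem 1.4]{CNV} is the equivalence of $(a)$--$(d)$ below, and the purpose of this article is to give a simpler proof of it. We add a statement $(e)$, which is formally weaker than both $(c)$ and $(d)$ and lets us treat them together.

\begin{theorem}\label{t:main}
For a $C_0$-semigroup $\T$, the following are equivalent:
\begin{itemize}
\item[$(a)$] $\T$ is strongly stable;
\item[$(b)$] $\T$ is bounded and $\sigma_{\PF}(A)=\varnothing$;
\item[$(c)$] $\T$ is bounded, $\sigma_{\PF}(A)$ is countable, and $\sigma_R(A)\cap i\R=\varnothing$;
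\item[$(d)$] $\T$ is bounded, $i\sigma_{\PF}(A)$ has Lebesgue measure zero, and, for every bounded interval $J\subset\R$,
\[
\bigcap_{i\xi\in\sigma_{\PF}(A)\cap iJ}\rg(i\xi-A)\ \text{ is dense in } X;
\]
\item[$(e)$] $\T$ is bounded, $\sigma_R(A)\cap\sigma_{\PF}(A)=\varnothing$, and, for every bounded interval $J\subset\R$,
\[
X_J=\{x\in X\mid x\in\rg(i\xi-A)\text{ for all but countably many } i\xi\in\sigma_{\PF}(A)\cap iJ\}
\]
is dense in $X$.
\end{itemize}
\end{theorem}

The difficulty lies in deducing stability from $(c)$ or $(d)$. In \cite{CNV} this rests on a vector-valued version of a theorem of Debruyne and Vindas \cite{DV} on removable null sets of singularities, which is proved by localization, Baire's theorem, and a covering estimate. That theorem is combined with results on the behavior of $\sigma_{\PF}$ under closures and commuting operators, and $(c)$ needs a separate analysis of isolated points. The classical proofs of Theorem \ref{t:ABLV} use transfinite induction \cite{AB} or the spectral theory of a limit semigroup of isometries \cite{LV}. Range conditions such as that of Theorem \ref{t:range} have been treated with complete trajectories of the dual semigroup and edge-of-the-wedge or boundary uniqueness theorems \cite{BCT,BoCT}.

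Our proof uses none of these tools. To a vector $x$ and a compact interval $I$ we attach a number $\mu_x(I)$, the asymptotic size of the Fej\'er mean of the orbit with frequencies in $I$. The orbit tends to zero if all these numbers vanish. Suppose that $I$ shrinks to a point $\xi$ for which $\rg(i\xi-A)$ is dense. Integration by parts then gives $\mu_x(I)=o(1)$, and even $\mu_x(I)=o(|I|)$ if $x\in\rg(i\xi-A)$. On the other hand, a triangle function is a positive combination of narrower ones, so an inequality $\mu_x(I)>c|I|$ is inherited by some shorter subinterval. The $o(1)$ bound lets us steer the resulting nested intervals away from a given countable set, and the $o(|I|)$ bound gives a contradiction at their common point.

The ingredients have well-known sources. Smoothing with band-limited kernels is a standard Tauberian device, see \cite{Ingham}, and Lemma \ref{l:Fejer} is the usual way of undoing it (cf.\ \cite[Lemma 2.3]{CNV}). The integration by parts in Lemma \ref{l:local} is a second order variant of the one in \cite[Lemma 4.6]{DV} and \cite[Lemma A.1]{CNV}. The use of the squared resolvent to exploit range conditions comes from \cite{Tomilov,BCT}. Lemma \ref{l:nested} is modeled on Schwarz's lemma from Riemann's theory of trigonometric series (see Remark \ref{r:Riemann}). Its proof combines Goursat's subdivision argument with Cantor's way of avoiding a sequence of points. Our contribution is the observation that this argument applies directly to $\mu_x$ and yields all of Theorem \ref{t:main}.

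Section \ref{s:Fejer} contains the definitions, Section \ref{s:local} the two main lemmas, and Section \ref{s:proof} the proof of Theorem \ref{t:main}. Only textbook facts about semigroups and the Fourier transform are assumed. In Section \ref{s:further}, which is not needed for Theorem \ref{t:main}, we show that the same lemmas give the refinements in \cite[Theorems 4.1 and 5.1]{CNV}.

\section{Local pseudofunction spectra and Fej\'er means}\label{s:Fejer}

In this section and the next, $\T$ is a bounded $C_0$-semigroup and $B=\sup_{t\geq0}\|T(t)\|$. We write $\widehat\varphi(s)=\int_\R e^{-is\xi}\varphi(\xi)\dd\xi$, and $\D(U)$ stands for the smooth functions with compact support in an open set $U\subseteq\R$.

\subsection{The spectra}
For $x\in X$, let $\tau_x(s)=T(s)x$ if $s\geq0$ and $\tau_x(s)=0$ if $s<0$. For $\alpha>0$, the function $\xi\mapsto R(\alpha+i\xi,A)x$ is the Fourier transform of $e^{-\alpha s}\tau_x(s)$. Its distributional limit as $\alpha\to0^+$ is therefore $\widehat{\tau}_x$. A \emph{pseudofunction} is the distributional Fourier transform of an element of $C_0(\R;X)$.

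\begin{definition}[{\cite[Definition 3.1]{CNV}}]\label{d:spectrum}
A point $i\xi\in i\R$ lies outside $\sigma_{\PF}(A,x)$ when $\widehat\tau_x$ agrees with a pseudofunction near $\xi$, that is, when there are an open set $U\ni\xi$ and $g\in C_0(\R;X)$ with
\begin{equation}\label{eq:PF}
\int_0^\infty\widehat\varphi(s)T(s)x\dd s=\int_\R\widehat\varphi(s)g(s)\dd s,\qquad\varphi\in\D(U).
\end{equation}
The set $\sigma_{\PF}(A)$ is the closure of $\bigcup_{x\in X}\sigma_{\PF}(A,x)$ in $i\R$.
\end{definition}

\subsection{Fej\'er means of an orbit}
For $k\in L^1(\R)$ and $x\in X$, put
\[
p(k,x)=\limsup_{t\to\infty}\Big\|\int_0^\infty k(s-t)T(s)x\dd s\Big\|.
\]
This is a seminorm in each variable, and it is continuous in each because
\begin{equation}\label{eq:bound}
p(k,x)\leq B\|k\|_{L^1}\|x\|.
\end{equation}
Let $k\in C^1(\R)$ with $k,k'\in L^1(\R)$, so that $k$ vanishes at $\pm\infty$. For $y\in D(A)$ and $\lambda\in\C$, integration by parts gives
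\[
\int_0^\infty k(s-t)T(s)(\lambda-A)y\dd s=k(-t)y+\int_0^\infty(k'+\lambda k)(s-t)T(s)y\dd s,
\]
and hence
\begin{equation}\label{eq:parts}
p(k,(\lambda-A)y)=p(k'+\lambda k,y).
\end{equation}

From now on, an \emph{interval} is a set $I=[m-h,m+h]$ with $h>0$, and $|I|=2h$. The triangle function of $I$ is $\Delta_I(\xi)=\max\{0,1-|\xi-m|/h\}$. We set
\[
k_I(s)=\frac1{2\pi}\widehat{\Delta}_I(s)=he^{-ims}K(hs),\qquad\text{where } K(s)=\frac{1-\cos s}{\pi s^2}
\]
is the Fej\'er kernel. Recall that $K$ is smooth and non-negative, that $\int_\R K=1$, and that $K$, $K'$, $K''$ are $O(s^{-2})$ at infinity. Our object of study is
\[
\mu_x(I)=p(k_I,x).
\]

\begin{lemma}\label{l:Fejer}
If $\mu_x(I)=0$ for every interval $I$, then $T(t)x\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $k=k_{[-h,h]}$. Since $\int_\R k=1$,
\[
T(t)x=\int_0^\infty k(s-t)T(s)x\dd s+\int_{-t}^\infty k(s)\big(T(t)x-T(t+s)x\big)\dd s+o(1),\qquad t\to\infty.
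\]
The first integral tends to zero by hypothesis. In the second one, $\|T(t)x-T(t+s)x\|\leq B\|T(|s|)x-x\|$. Thus
\[
\limsup_{t\to\infty}\|T(t)x\|\leq B\int_\R K(s)\,\|T(|s|/h)x-x\|\dd s,
\]
and the right-hand side tends to zero as $h\to\infty$ by dominated convergence.
\end{proof}

\section{Local estimates and nested intervals}\label{s:local}

We first translate each hypothesis at a point $\xi$ into a bound for $\mu_x$ on short intervals containing $\xi$.

\begin{lemma}\label{l:local}
Fix $x\in X$ and $\xi\in\R$, and let $|I|\to0$ through intervals $I\ni\xi$.
\begin{itemize}
\item[$(i)$] If $i\xi\notin\sigma_{\PF}(A,x)$, then $\mu_x(I)=0$ eventually.
\item[$(ii)$] If $x\in\overline{\rg(i\xi-A)}$, then $\mu_x(I)=o(1)$.
\item[$(iii)$] If $x\in\rg(i\xi-A)$ and this range is dense, then $\mu_x(I)=o(|I|)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Take $U$ and $g$ as in \eqref{eq:PF}, and let $\varphi\in\D(U)$. Applying \eqref{eq:PF} to $\eta\mapsto e^{it\eta}\varphi(\eta)$, we get
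\[
p(\widehat\varphi,x)=\limsup_{t\to\infty}\Big\|\int_\R\widehat\varphi(s)g(s+t)\dd s\Big\|=0.
\]
Let $I\subset U$ and choose $\rho\in\D(\R)$ with $\int_\R\rho=1$. For small $\varepsilon>0$, the function $\Delta_I*\varepsilon^{-1}\rho(\cdot/\varepsilon)$ belongs to $\D(U)$. Its Fourier transform $2\pi k_I(s)\widehat\rho(\varepsilon s)$ tends to $2\pi k_I$ in $L^1(\R)$ as $\varepsilon\to0^+$. Hence $\mu_x(I)=0$.

For the other two parts, put $P_h=hR(h+i\xi,A)$, so that $\|P_h\|\leq B$ for $h>0$. We claim that, for a constant $C$ depending only on $B$,
\begin{equation}\label{eq:key}
\mu_x(I)\leq C\|P_h^2x\|\qquad\text{if }\ \xi\in I=[m-h,m+h].
\end{equation}
Let $\lambda=h+i\xi$ and $\theta=(\lambda-im)/h$, and note that $|\theta|\leq\sqrt2$. The function
\[
\ell(s)=\Big(\frac{\mathrm{d}}{\mathrm{d}s}+\lambda\Big)^2k_I(s)=h^3e^{-ims}\,(K''+2\theta K'+\theta^2K)(hs)
\]
has $L^1$-norm at most $h^2(\|K''\|_{L^1}+3\|K'\|_{L^1}+2)$. Two applications of \eqref{eq:parts} give $\mu_x(I)=p(\ell,R(\lambda,A)^2x)$, so \eqref{eq:key} follows from \eqref{eq:bound}.

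$(ii)$ We have
\begin{equation}\label{eq:ergodic}
P_h(i\xi-A)y=h(y-P_hy),\qquad y\in D(A).
\end{equation}
Since the $P_h$ are uniformly bounded, it follows that $P_h\to0$ strongly on $\overline{\rg(i\xi-A)}$ as $h\to0^+$. Thus $P_h^2x\to0$, and \eqref{eq:key} applies.

$(iii)$ Now $P_h\to0$ strongly on all of $X$. If $x=(i\xi-A)y$, then \eqref{eq:ergodic} gives $P_h^2x=h(P_hy-P_h^2y)=o(h)$, and \eqref{eq:key} applies again.
\end{proof}

The next lemma passes from short intervals to arbitrary ones. No uniformity in $\xi$ is required.

\begin{lemma}\label{l:nested}
Let $x\in X$ and let $J$ be an interval. Suppose that, as $|I|\to0$ through intervals $I\ni\xi$, we have $\mu_x(I)=o(1)$ for every $\xi\in J$, and $\mu_x(I)=o(|I|)$ for all but countably many $\xi\in J$. Then $\mu_x(J)=0$.
\end{lemma}

\begin{proof}
Given $I=[m-h,m+h]$ and integers $N\geq2$ and $|j|<N$, let $I_j\subset I$ be the interval with center $m+jh/N$ and length $|I|/N$. Put $w_j=1-|j|/N$. Then $\Delta_I=\sum_j w_j\Delta_{I_j}$, since both sides agree on the grid $m+(h/N)\mathbb{Z}$ and are affine between consecutive grid points. Consequently,
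\begin{equation}\label{eq:subdivision}
\mu_x(I)\leq\sum_{|j|<N}w_j\,\mu_x(I_j),\qquad\text{where }\ 0<w_j\leq1\ \text{ and }\ \sum_{|j|<N}w_j=N.
\end{equation}

Assume that $\mu_x(J)>c|J|$ for some $c>0$, and call an interval $I\subseteq J$ \emph{heavy} if $\mu_x(I)>c|I|$. Let $I$ be heavy and let $\xi\in J$. At most three of the $I_j$ contain $\xi$. By the $o(1)$ hypothesis, they contribute less than $\mu_x(I)-c|I|$ to the first sum in \eqref{eq:subdivision} once $N$ is large. If none of the other $I_j$ were heavy, these would contribute at most $N\cdot c|I|/N=c|I|$, contradicting \eqref{eq:subdivision}. So $I$ contains a heavy interval of at most half its length that misses $\xi$.

Let $\xi_1,\xi_2,\dots$ be a sequence in $J$ that includes every point of $J$ where the $o(|I|)$ bound fails. By the preceding paragraph, there are heavy intervals $J\supset J_1\supset J_2\supset\cdots$ with $\xi_n\notin J_n$ and $|J_n|\to0$. Their common point is none of the $\xi_n$. Therefore $\mu_x(J_n)=o(|J_n|)$, which is impossible for heavy intervals.
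\end{proof}

\begin{remark}\label{r:Riemann}
For a smooth function $F$ one has
\[
\int_\R F''(\xi)\Delta_I(\xi)\dd\xi=\frac{F(m+h)-2F(m)+F(m-h)}{h}.
\]
The two hypotheses of Lemma \ref{l:nested} thus correspond to smoothness in the sense of Riemann and Zygmund and to the vanishing of the second symmetric derivative off a countable set. A continuous function with these two properties is affine. This form of Schwarz's lemma lies behind the Cantor-Young theorem that countable sets are sets of uniqueness for trigonometric series; see \cite[Chapter IX]{Zygmund}.
\end{remark}

\section{The characterization of strong stability}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
$(a)\Longrightarrow(b)$: The semigroup is bounded by the uniform boundedness principle. Given $x\in X$ and $\xi\in\R$, choose a Schwartz function $\phi$ with $\widehat\phi=1$ near $\xi$. As $\tau_x$ is bounded and tends to zero at $\pm\infty$, the function $g=\phi*\tau_x$ lies in $C_0(\R;X)$. Its Fourier transform $\widehat\phi\,\widehat\tau_x$ agrees with $\widehat\tau_x$ near $\xi$. Hence $\sigma_{\PF}(A,x)=\varnothing$ for every $x$.

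$(a)\Longrightarrow(c)$: In view of $(b)$, we only need each $\rg(i\xi-A)$ to be dense. This holds because
\[
(i\xi-A)\int_0^te^{-i\xi s}T(s)x\dd s=x-e^{-i\xi t}T(t)x\to x,\qquad t\to\infty.
\]

$(b)\Longrightarrow(d)$: The intersection of the empty family is $X$.

$(c)\Longrightarrow(e)$: Here $X_J=X$.

$(d)\Longrightarrow(e)$: The dense intersection in $(d)$ is contained in $X_J$, and in $\rg(i\xi-A)$ for each $i\xi\in\sigma_{\PF}(A)\cap iJ$.

$(e)\Longrightarrow(a)$: Fix an interval $J$ and $x\in X_J$, and let $\xi\in J$. If $i\xi\notin\sigma_{\PF}(A)$, then Lemma \ref{l:local}$(i)$ applies. At all remaining points $\rg(i\xi-A)$ is dense, so Lemma \ref{l:local}$(ii)$ applies at each of them and Lemma \ref{l:local}$(iii)$ at all but countably many. Lemma \ref{l:nested} gives $\mu_x(J)=0$. Since $X_J$ is dense and $x\mapsto\mu_x(J)$ is continuous, $\mu_x(J)=0$ for all $x\in X$. As $J$ was arbitrary, Lemma \ref{l:Fejer} shows that $\T$ is strongly stable.
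\end{proof}

\begin{remark}
If $\T$ is bounded and $i\xi\notin\sigma(A)$, then each $\widehat\tau_x$ is smooth near $\xi$, so it agrees there with an $X$-valued Schwartz function, which is a pseudofunction. Thus $\sigma_{\PF}(A)\subseteq\sigma(A)\cap i\R$, and the hypotheses of Theorem \ref{t:ABLV} imply $(c)$. Those of Theorem \ref{t:range} imply $(e)$. Both theorems have therefore been proved along the way.
\end{remark}

\section{Individual orbits and dense sets of vectors}\label{s:further}

We now recover the two refinements of Theorem \ref{t:main} given in \cite{CNV}. The first concerns a single orbit.

\begin{corollary}[{\cite[Theorem 4.1]{CNV}}]\label{c:orbit}
For a bounded $C_0$-semigroup $\T$ and $x\in X$, the following are equivalent:
\begin{itemize}
\item[$(a)$] $T(t)x\to0$ as $t\to\infty$;
\item[$(b)$] $\sigma_{\PF}(A,x)=\varnothing$;
\item[$(c)$] $\sigma_{\PF}(A,x)$ is countable, and $x\in\overline{\rg(i\xi-A)}$ at each of its points $i\xi$.
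\end{itemize}
Moreover, $x\in\overline{\rg(i\xi-A)}$ if and only if $hR(h+i\xi,A)x\to0$ as $h\to0^+$, in norm or, equivalently, weakly.
\end{corollary}

\begin{proof}
The argument for $(a)\Longrightarrow(b)$ in Section \ref{s:proof} involves only the orbit of $x$, and $(b)$ trivially implies $(c)$. Under $(c)$, parts $(i)$ and $(ii)$ of Lemma \ref{l:local} give the hypotheses of Lemma \ref{l:nested} on every interval, so $(a)$ follows from Lemma \ref{l:Fejer}.

We saw after \eqref{eq:ergodic} that $P_hx\to0$ for $x\in\overline{\rg(i\xi-A)}$. Conversely, $x-P_hx=(i\xi-A)R(h+i\xi,A)x$ lies in $\rg(i\xi-A)$, and closed subspaces are weakly closed.
\end{proof}

The vectors with stable orbits form a closed subspace of $X$. Applied to a dense set of vectors, Corollary \ref{c:orbit} therefore shows that conditions $(b)$--$(d)$ of \cite[Theorem 5.1]{CNV} are sufficient for strong stability. The next corollary covers conditions $(e)$ (take $M=D(A)$) and $(f)$ of that theorem, without their assumption that $E$ is a null set. The necessity of all these conditions is immediate from Theorem \ref{t:main}.

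\begin{corollary}
Let $\T$ be a bounded $C_0$-semigroup, let $M\subseteq D(A)$ be dense in $X$, and let $E\subseteq\R$ satisfy $\sigma_{\PF}(A,y)\subseteq iE$ for all $y\in M$. If every $\xi_0\in E$ has a neighborhood $V$ for which $\bigcap_{\xi\in E\cap V}(i\xi-A)(M)$ is dense in $X$, then $\T$ is strongly stable.
\end{corollary}

\begin{proof}
Fix such $\xi_0$ and $V$, and a vector $x$ in the intersection. Write $x=(i\xi_0-A)y$ with $y\in M$. At the points of $E\cap V$, Lemma \ref{l:local}$(iii)$ applies to $x$. If $\xi\notin E$, the proof of Lemma \ref{l:local}$(i)$ provides an open set $U\ni\xi$ with $p(\widehat\varphi,y)=0$ for all $\varphi\in\D(U)$. By \eqref{eq:parts},
\[
p(\widehat\varphi,x)=p(\widehat\psi,y)=0,\qquad\text{where }\ \psi(\eta)=i(\xi_0-\eta)\varphi(\eta),
\]
and the same proof gives $\mu_x(I)=0$ for $I\subset U$. Lemma \ref{l:nested} now yields $\mu_x(J)=0$ for every interval $J\subseteq V$. By density, this holds for all $x\in X$.

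Finally, let $y\in M$ and $\xi\in\R$ be arbitrary. Then $\mu_y(I)=0$ for all short intervals $I\ni\xi$, by the preceding paragraph if $\xi\in E$ and by Lemma \ref{l:local}$(i)$ otherwise. Lemmas \ref{l:nested} and \ref{l:Fejer} give $T(t)y\to0$, and the density of $M$ completes the proof.
\end{proof}

\end{document}
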